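\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}[section]
 \newtheorem{cor}[thm]{Corollary}
 \newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
 \newtheorem{defn}[thm]{Definition}
 \newtheorem{exmp}[thm]{Example}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\trace}{Trace}
\newcommand{\ang}[2]{\langle #1,#2\rangle}
\newcommand{\g}{\mathfrak g}
\newcommand{\Wl}{\overline{\mathcal W}_\Theta(\pi)}

\begin{document}

\title[Annihilators of generalized Verma modules]
{A short proof of the Oda--Oshima theorem on annihilators of
generalized Verma modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Oda and Oshima which obtains
generators of the annihilator of a generalized Verma module of the scalar
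type from a minimal polynomial. Both the polynomial and the explicit
condition on the parameter follow from one identity for the Casimir operator.
\end{abstract}
\maketitle

\section{Introduction}

Let $\g$ be a complex reductive Lie algebra, $U(\g)$ its enveloping algebra
and $Z(\g)$ the center of $U(\g)$. The annihilator of a Verma module is
generated by elements of $Z(\g)$. A generalized Verma module has a larger
annihilator. The additional elements are differential equations satisfied by
degenerate principal series, and one would like to write them down.

For a parabolic subalgebra $\mathfrak p_\Theta$, a Borel subalgebra
$\mathfrak b\subset\mathfrak p_\Theta$ and a character $\lambda$ of
$\mathfrak p_\Theta$, put
\begin{equation}\label{eq:J}
 J_\Theta(\lambda)=\sum_{X\in\mathfrak p_\Theta}U(\g)\bigl(X-\lambda(X)\bigr),
 \qquad
 J(\lambda)=\sum_{X\in\mathfrak b}U(\g)\bigl(X-\lambda(X)\bigr).
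\end{equation}
The quotients $M_\Theta(\lambda)=U(\g)/J_\Theta(\lambda)$ and
$M(\lambda)=U(\g)/J(\lambda)$ are the generalized Verma module of the scalar
type and the Verma module.

A faithful irreducible finite dimensional representation $(\pi,V)$ of $\g$
determines a square matrix $F_\pi$ with entries in $\g$. Oda and Oshima
\cite{OO} find a polynomial $q_{\pi,\Theta}(x;\lambda)$, minimal for generic
$\lambda$, such that the entries of $q_{\pi,\Theta}(F_\pi;\lambda)$ kill
$M_\Theta(\lambda)$. Let $I_{\pi,\Theta}(\lambda)$ be the ideal generated by
these entries and by the kernel of the infinitesimal character. Their main
theorem says that
\begin{equation}\label{eq:gap}
 J_\Theta(\lambda)=I_{\pi,\Theta}(\lambda)+J(\lambda)
\end{equation}
when certain explicit products $r_{\alpha,\varpi_\alpha}(\lambda)$ of affine
functions do not vanish. If $\lambda+\rho$ is also dominant, it follows that
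$I_{\pi,\Theta}(\lambda)$ is the annihilator of $M_\Theta(\lambda)$. The case
of the natural representations of the classical Lie algebras is due to
Oshima \cite{Os}.

The proof in \cite{OO} begins with a congruence in $U(\g)$ for the entries of
the products $\prod_\nu(F_\pi-\mu_\nu)$, obtained by commuting matrix entries
\cite[Lemma~2.23]{OO}. It then adds the factors of $q_{\pi,\Theta}$ one at a
time, follows the Harish-Chandra projections at the two points $\lambda$ and
$\lambda-\alpha$, and arrives at two coupled recursions in two indices, whose
solution is quoted from \cite{Os} (see \cite[Lemma~3.18]{OO}).

In this paper we prove the same statements, for all $\g$, $\pi$, $\Theta$ and
$\lambda$ and with the same functions $r_{\alpha,\varpi_\alpha}$, without this
calculation. If \eqref{eq:gap} fails, then $q_{\pi,\Theta}(F_\pi;\lambda)$
kills a highest weight module of highest weight $\lambda-\alpha$ for some
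$\alpha\in\Theta$. On that module $q_{\pi,\Theta}(x;\lambda)(x-F_\pi)^{-1}$ is
a polynomial in $x$. But one of its matrix coefficients is a telescoping
product, whose residue at a certain point is a non-zero multiple of
$r_{\alpha,\varpi_\alpha}(\lambda)$.

The closest earlier method is that of Protsak \cite{Pr}, who reads minimal
polynomials from the poles of the Harish-Chandra projection of the resolvent.
He computes this projection for the natural representations of the classical
Lie algebras by induction on the rank. Products of the kind which appear there
go back to Perelomov and Popov \cite{PP}. We take the use of the resolvent from
\cite{Pr} and compute the one coefficient we need for an arbitrary $\pi$, using
only that the resolvent commutes with $\g$. The Casimir operator is applied to
leading terms of intertwining operators in a similar way in the derivation of
the ABRR equation in \cite{ES}. The weight $\lambda-\alpha$ and the extremal
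low weights come from \cite{OO}, and our equation \eqref{eq:linear} is a
generating function form of the recursion for diagonal entries found there.

In \S\ref{sec:min} we prove the identity for the Casimir operator
(Lemma~\ref{lem:key}) and deduce Theorem~\ref{thm:min}, which is
\cite[Theorems~2.24 and 2.29]{OO}. This part is an abridged form of the known
filtration argument (cf.\ \cite{Ko}, \cite{Go}, \cite[Theorem~2.31]{OO}).
In \S\ref{sec:ideal} the same identity gives the product formula
(Lemma~\ref{lem:product}), and we obtain Theorem~\ref{thm:gap} and
Corollary~\ref{cor:ann}, which are \cite[Theorem~3.21 and Corollary~3.22]{OO}.
The two theorems use only the Poincar\'e--Birkhoff--Witt theorem and elementary
facts on roots and weights. For the corollary we quote the same classical
results on two-sided ideals as \cite{OO}. Two examples are given in
\S\ref{sec:exm}.

\section{Minimal Polynomials}\label{sec:min}

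Fix a faithful irreducible representation $(\pi,V)$ of $\g$ of finite dimension
$N$. By means of a basis of $V$ we regard $\g$ as a subalgebra of
$\mathfrak{gl}_N$. The form $\ang XY=\trace XY$ is non-degenerate on $\g$.

\begin{defn}[roots and weights]
Let $\g=\bar{\mathfrak n}\oplus\mathfrak a\oplus\mathfrak n$ be a triangular
decomposition with $\mathfrak b=\mathfrak a+\mathfrak n$. Write $\Sigma^+$ for
the set of positive roots, $\Psi$ for the set of simple roots and $\rho$ for
half the sum of the positive roots. We identify $\mathfrak a^*$ with
$\mathfrak a$ by $\ang{\ }{\ }$ and choose root vectors with
$\ang{X_\beta}{X_{-\beta}}=1$, so that $[X_\beta,X_{-\beta}]=\beta$.
We write $\varpi\le\varpi'$ if $\varpi'-\varpi$ is a sum of simple roots or zero.

Let $\bar\pi$ be the lowest weight of $\pi$ and let $(\pi^*,V^*)$ be the dual
representation. We denote by $V^*_\varpi$ the subspace of $V^*$ of weight
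$-\varpi$. Thus $V^*_\varpi\ne0$ exactly when $\varpi$ is a weight of $\pi$, and
$X_\beta V^*_\varpi\subset V^*_{\varpi-\beta}$.
For $\mu,\varpi\in\mathfrak a^*$ put
\[
 D_\pi(\varpi)=\tfrac12\ang{\bar\pi-\varpi}{\bar\pi+\varpi-2\rho},
 \qquad c_\mu(\varpi)=\ang\mu\varpi+D_\pi(\varpi).
\]
\end{defn}

\begin{defn}[minimal polynomial]
Let $p$ be the orthogonal projection of $\mathfrak{gl}_N$ onto $\g$ and put
$F_\pi=\bigl(p(E_{ij})\bigr)$, where the $E_{ij}$ are the matrix units.
For a $\g$-module $M$ and $q\in\mathbb C[x]$ we write $q(F_\pi)M=0$ if every
entry of $q(F_\pi)$ kills $M$. The monic $q$ of least degree with this property
is the \emph{minimal polynomial} $q_{\pi,M}(x)$.
\end{defn}

Using the dual basis of $V^*$, we view matrices over $U(\g)$ as elements of
$U(\g)\otimes\End V^*$. They act on $M\otimes V^*$, and $q(F_\pi)M=0$ means that
$q(F_\pi)$ acts there by zero. If $\{Y_k\}$ and $\{Y_k^*\}$ are dual bases of
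$\g$, then $p(E_{ij})=\sum_k(Y_k^*)_{ji}Y_k$, that is,
$F_\pi=-\sum_kY_k\otimes\pi^*(Y_k^*)$. This tensor is invariant, so $F_\pi$
commutes with $X\otimes1+1\otimes\pi^*(X)$ for $X\in\g$. In terms of the Casimir
operator $\Delta=\sum_kY_kY_k^*$ we have
\begin{equation}\label{eq:F}
 2F_\pi=\Delta|_M\otimes1+1\otimes\Delta|_{V^*}-\Delta|_{M\otimes V^*}.
\end{equation}

\begin{lem}[Casimir identity]\label{lem:key}
Let $M$ be generated by a highest weight vector $u$ of weight $\mu$.
Then for $v\in V^*_\varpi$
\begin{equation}\label{eq:key}
 F_\pi(u\otimes v)=c_\mu(\varpi)\,u\otimes v
  -\sum_{\beta\in\Sigma^+}X_{-\beta}(u\otimes X_\beta v).
\end{equation}
\end{lem}
\begin{proof}
On a vector of weight $\xi$ the operator $\Delta$ acts as
$\ang\xi{\xi+2\rho}+2\sum_{\beta\in\Sigma^+}X_{-\beta}X_\beta$. In particular it
is the scalar $\ang\mu{\mu+2\rho}$ on $M$ and the scalar
$\ang{\bar\pi}{\bar\pi-2\rho}$ on $V^*$. Now apply \eqref{eq:F} to $u\otimes v$,
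which has weight $\mu-\varpi$ and satisfies
$X_\beta(u\otimes v)=u\otimes X_\beta v$.
\end{proof}

\begin{defn}[global minimal polynomial]
Fix $\Theta\subsetneq\Psi$. Let $\mathfrak p_\Theta=\g_\Theta+\mathfrak n_\Theta$
be the standard parabolic subalgebra whose Levi factor $\g_\Theta$ has the simple
roots $\Theta$. Let $\bar{\mathfrak n}_\Theta$ be the opposite nilradical and
$\mathfrak a_\Theta$ the center of $\g_\Theta$. We identify a character $\lambda$
of $\mathfrak p_\Theta$ with its restriction to $\mathfrak a$, which is denoted
by $\lambda_\Theta$ in \cite{OO}. It is orthogonal to $\Theta$, so it may also be
regarded as a point of $\mathfrak a_\Theta$.

Let $\Wl$ be the set of the lowest weights of the irreducible
$\g_\Theta$-submodules of $V$. Equivalently, $\varpi\in\Wl$ if and only if
$V^*_\varpi$ contains a highest weight vector for $\g_\Theta$. Put
\begin{align*}
 \Omega&=\bigl\{\bigl(\varpi|_{\mathfrak a_\Theta},D_\pi(\varpi)\bigr);\,
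   \varpi\in\Wl\bigr\},\\
 q_{\pi,\Theta}(x;\lambda)&=\prod_{(\nu,C)\in\Omega}\bigl(x-\nu(\lambda)-C\bigr).
\end{align*}
\end{defn}

\begin{thm}[minimality]\label{thm:min}
Let $\lambda$ be any character of $\mathfrak p_\Theta$.

\noindent{\rm i)} $q_{\pi,\Theta}(F_\pi;\lambda)M_\Theta(\lambda)=0$.

\noindent{\rm ii)} The roots of $q_{\pi,M_\Theta(\lambda)}(x)$ are exactly the
numbers $c_\lambda(\varpi)$ with $\varpi\in\Wl$. In particular
$q_{\pi,M_\Theta(\lambda)}(x)=q_{\pi,\Theta}(x;\lambda)$ if the latter has no
multiple root.
\end{thm}
\begin{proof}
Put $M=M_\Theta(\lambda)$ and let $u$ be its canonical generator. If $v$ is a
highest weight vector for $\g_\Theta$, only the roots of $\mathfrak n_\Theta$
contribute to the sum in \eqref{eq:key}.

i) Take $H\in\mathfrak a_\Theta$ with $\gamma(H)=1$ for
$\gamma\in\Psi\setminus\Theta$, and number the elements
$(\nu_1,C_1),\dots,(\nu_d,C_d)$ of $\Omega$ so that $\operatorname{Re}\nu_k(H)$
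is non-decreasing. Decompose $V^*$ into irreducible $\g_\Theta$-modules and let
$U_k$ be the sum of those whose highest weight $-\varpi$ gives the pair
$(\nu_k,C_k)$. Since $H$ acts on $U_k$ by $-\nu_k(H)$, we have
$\mathfrak n_\Theta U_k\subset U_1+\dots+U_{k-1}$.

Let $M_k\subset M\otimes V^*$ be the submodule generated by
$u\otimes(U_1+\dots+U_k)$. It is stable under $F_\pi$ by \eqref{eq:F}. We have
$M_0=0$, and $M_d=M\otimes V^*$ because
$Xm\otimes v=X(m\otimes v)-m\otimes Xv$. As $[\g_\Theta,\g_\Theta]$ kills $u$,
the quotient $M_k/M_{k-1}$ is generated by the vectors $u\otimes v$, where $v$
runs over the highest weight vectors of the summands of $U_k$. By
\eqref{eq:key}, $F_\pi$ therefore acts on this quotient by the scalar
$\nu_k(\lambda)+C_k$. This proves i).

ii) Let $v\in V^*_\varpi$ be a highest weight vector for $\g_\Theta$, and let
$D\mapsto\check D$ be the anti-automorphism of $U(\g)$ which is $-1$ on $\g$.
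Since $M$ is free over $U(\bar{\mathfrak n}_\Theta)$ with basis $u$, the rule
$Du\otimes v'\mapsto\check Dv'$ for $D\in U(\bar{\mathfrak n}_\Theta)$ defines a
linear map $M\otimes V^*\to V^*$. It kills
$\bar{\mathfrak n}_\Theta(M\otimes V^*)$ but not $u\otimes v$. Hence by
\eqref{eq:key} the class of $u\otimes v$ modulo
$\bar{\mathfrak n}_\Theta(M\otimes V^*)$ is a non-zero eigenvector of $F_\pi$
with eigenvalue $c_\lambda(\varpi)$. So $c_\lambda(\varpi)$ is a root of the
minimal polynomial, and by i) there are no other roots.
\end{proof}

\section{Two-sided ideals}\label{sec:ideal}

\begin{defn}[two-sided ideal]
Let $\chi_\lambda$ be the character by which $Z(\g)$ acts on $M(\lambda)$. Put
\[
 I_{\pi,\Theta}(\lambda)=\sum_{i,j}U(\g)\,q_{\pi,\Theta}(F_\pi;\lambda)_{ij}
  +U(\g)\ker\chi_\lambda.
\]
\end{defn}

A polynomial in $F_\pi$ commutes with $X\otimes1+1\otimes\pi^*(X)$ for $X\in\g$,
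so its entries span an $\ad(\g)$-stable space. Hence $I_{\pi,\Theta}(\lambda)$ is
a two-sided ideal. It is contained in $J_\Theta(\lambda)$ by
Theorem~\ref{thm:min}.

\begin{defn}[extremal low weight]
Let $\alpha\in\Psi$. A weight of $\pi$ is an \emph{extremal low weight with
respect to} $\alpha$ if it is minimal for $\le$ among the weights of $\pi$ which
are not orthogonal to $\alpha$.
\end{defn}

The weights below such a weight form a chain (cf.\ \cite[Lemma~3.15]{OO}).
We find the chain as a shortest path.

\begin{lem}[chain]\label{lem:chain}
Let $\varpi_\alpha$ be an extremal low weight with respect to $\alpha$. There are
distinct simple roots $\gamma_1,\dots,\gamma_K=\alpha$, forming a path in the
Dynkin diagram, such that the elements
$\varpi_i=\bar\pi+\gamma_1+\dots+\gamma_{i-1}$ have the following properties.

\noindent{\rm i)} $s_i:=\ang{\varpi_i}{\gamma_i}<0$, and
$\ang{\varpi_i}{\gamma_j}=0$ for $i<j$.

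\noindent{\rm ii)} $\varpi_K=\varpi_\alpha$. The weights $\varpi\le\varpi_\alpha$
of $\pi$ are $\varpi_1,\dots,\varpi_K$, and each $V^*_{\varpi_i}$ is a line
$\mathbb Cv_i$.

\noindent{\rm iii)} For $1\le i<K$ we have $\varpi_{i+1}\in\Wl$ if and only if
$\gamma_i\notin\Theta$.
\end{lem}
\begin{proof}
Let $v_1\in V^*_{\bar\pi}$ be a highest weight vector. The space $V^*$ is spanned
by the \emph{words} $X_{-\beta_m}\cdots X_{-\beta_1}v_1$ with \emph{letters}
$\beta_1,\dots,\beta_m\in\Psi$. In a non-zero word,
\begin{equation}\label{eq:word}
 \text{no letter $\beta_k$ is orthogonal to all of }
 \bar\pi,\beta_1,\dots,\beta_{k-1},
\end{equation}
for otherwise $X_{-\beta_k}$ would commute with the factors to its right and kill
$v_1$. Recall also that $\varpi+\gamma$ is a weight whenever $\varpi$ is a weight
and $\gamma$ is a root with $\ang\varpi\gamma<0$.

We have $\ang{\varpi_\alpha}\alpha<0$, since otherwise the reflection in $\alpha$
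would give a smaller weight not orthogonal to $\alpha$. So
$V^*_{\varpi_\alpha+\alpha}$ contains a non-zero word, and $\alpha$ is one of its
letters. By \eqref{eq:word} there is a sequence
$\gamma_0=\bar\pi,\gamma_1,\dots,\gamma_K=\alpha$ in which consecutive terms are
not orthogonal and $\gamma_1,\dots,\gamma_K$ are letters of this word. Take a
shortest one. Then $\gamma_1,\dots,\gamma_K$ are distinct and non-consecutive
terms are orthogonal. Consecutive terms have negative inner product, because
$\bar\pi$ is a lowest weight and the other terms are distinct simple roots.
This gives i).

By i) all $\varpi_i$ are weights and $\ang{\varpi_K}\alpha\ne0$. As the $\gamma_i$
are distinct letters of our word, $\varpi_K+\alpha\le\varpi_\alpha+\alpha$. Hence
$\varpi_K=\varpi_\alpha$ by minimality. A non-zero word in $V^*_\varpi$ with
$\varpi\le\varpi_K$ has distinct letters taken from
$\gamma_1,\dots,\gamma_{K-1}$, and \eqref{eq:word} forces $\beta_1=\gamma_1$, then
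$\beta_2=\gamma_2$, and so on. This gives ii).

By ii), $X_\gamma v_{i+1}=0$ for $\gamma\in\Psi\setminus\{\gamma_i\}$. Since
$v_{i+1}$ is not a highest weight vector for $\g$, we have
$X_{\gamma_i}v_{i+1}\ne0$, and iii) follows.
\end{proof}

We keep the notation of Lemma~\ref{lem:chain}. The next lemma is the main step.

\begin{lem}[product formula]\label{lem:product}
Let $M\ne0$ be a highest weight module of highest weight $\mu$ and put
$a_i=c_\mu(\varpi_i)$. If $q\in\mathbb C[x]$ satisfies $q(F_\pi)M=0$, then
\begin{equation}\label{eq:product}
 \frac{q(x)}{x-a_K}\prod_{i=1}^{K-1}\frac{x-a_i+s_i}{x-a_i}
\end{equation}
is a polynomial in $x$.
\end{lem}
\begin{proof}
Substitute $y=F_\pi$ in the polynomial $\bigl(q(x)-q(y)\bigr)/(x-y)$. We get a
$\g$-endomorphism $T$ of $M\otimes V^*$ which depends polynomially on $x$ and
satisfies $T\circ(x-F_\pi)=q(x)$. Let $u$ be a highest weight vector generating
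$M$, and let $\tau:M\otimes V^*\to V^*$ be the linear map which kills
$\bar{\mathfrak n}M\otimes V^*$ and sends $u\otimes v$ to $v$. It commutes with
$\bar{\mathfrak n}$ and shifts weights by $-\mu$. Since
$V^*_{\varpi_i}=\mathbb Cv_i$, there are polynomials $g_i(x)$ with
\[
 \tau T(u\otimes v_i)=g_i\,v_i\qquad(1\le i\le K).
\]
Applying $\tau T$ to \eqref{eq:key}, we obtain
\[
 (x-a_i)g_i\,v_i=q\,v_i
  -\sum_{\beta\in\Sigma^+}X_{-\beta}\,\tau T(u\otimes X_\beta v_i).
\]
By Lemma~\ref{lem:chain}~ii), $X_\beta v_i=0$ unless
$\beta=\gamma_j+\dots+\gamma_{i-1}$ for some $j<i$. Each such sum along a path in
the Dynkin diagram is a root. For it $X_\beta v_i\in\mathbb Cv_j$, so the
corresponding term is $g_jX_{-\beta}X_\beta v_i$. Now $X_\beta v_j=0$ because
$\varpi_j-\beta\not\ge\bar\pi$, and hence
\[
 X_\beta X_{-\beta}v_j=-\ang{\varpi_j}\beta v_j=-s_jv_j\ne0.
\]
Thus $X_{-\beta}v_j$ is a non-zero multiple of $v_i$, and applying $X_{-\beta}$
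gives $X_{-\beta}X_\beta v_i=-s_jv_i$. Therefore
\begin{equation}\label{eq:linear}
 (x-a_i)g_i=q+\sum_{j<i}s_jg_j.
\end{equation}
So $(x-a_1)g_1=q$, and subtracting consecutive equations gives
$(x-a_{i+1})g_{i+1}=(x-a_i+s_i)g_i$. Hence \eqref{eq:product} equals $g_K$.
\end{proof}

\begin{defn}[{\cite[Definition~3.19]{OO}}]\label{def:r}
Suppose $\alpha\in\Theta$ and put $\varpi'_\alpha=\varpi_\alpha+\alpha$. Let
$n_1<\dots<n_L$ be the indices $i\in\{1,\dots,K-1\}$ with $\gamma_i\notin\Theta$,
and put $n_0=0$. By Lemma~\ref{lem:chain} the elements $\varpi\le\varpi_\alpha$ of
$\Wl$ are $\varpi_{n_0+1},\dots,\varpi_{n_L+1}$. Let
$\Omega^{\varpi_\alpha}\subset\Omega$ be the set of the corresponding pairs.
It has $L+1$ elements, since the difference of two of these weights involves a
simple root outside $\Theta$. Put
\begin{multline*}
 r_{\alpha,\varpi_\alpha}(\lambda)=
 \prod_{(\nu,C)\in\Omega\setminus\Omega^{\varpi_\alpha}}
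  \Bigl(\ang\lambda{\varpi'_\alpha}-\nu(\lambda)+D_\pi(\varpi'_\alpha)-C\Bigr)\\
 \cdot\prod_{\ell=1}^L
  \Bigl(\ang\lambda{\varpi_\alpha-\varpi_{n_\ell}}-\ang\alpha{\varpi_\alpha}
   +D_\pi(\varpi_\alpha)-D_\pi(\varpi_{n_\ell+1})\Bigr).
\end{multline*}
\end{defn}

Put $c_i=c_\lambda(\varpi_i)$ and $t=c_\lambda(\varpi'_\alpha)$. For a simple root
$\gamma$ we have $2\ang\rho\gamma=\ang\gamma\gamma$ and hence
$D_\pi(\varpi+\gamma)=D_\pi(\varpi)-\ang\varpi\gamma$. Together with
$\ang\lambda\alpha=0$ this gives
\begin{equation}\label{eq:step}
\begin{aligned}
 c_i-s_i&=\ang\lambda{\varpi_i}+D_\pi(\varpi_{i+1})
   =c_{i+1}-\ang\lambda{\gamma_i}\qquad(1\le i<K),\\
 c_K-s_K&=t.
\end{aligned}
\end{equation}
Thus the definition reads $r_{\alpha,\varpi_\alpha}(\lambda)=R(t)$, where
\begin{equation}\label{eq:R}
 R(x)=\prod_{(\nu,C)\in\Omega\setminus\Omega^{\varpi_\alpha}}
   \bigl(x-\nu(\lambda)-C\bigr)
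  \prod_{\ell=1}^L(x-c_{n_\ell}+s_{n_\ell}).
\end{equation}

\begin{thm}[gap]\label{thm:gap}
Let $\alpha\in\Theta$. If $r_{\alpha,\varpi_\alpha}(\lambda)\ne0$ for some
extremal low weight $\varpi_\alpha$ with respect to $\alpha$, then
\[
 X_{-\alpha}\in I_{\pi,\Theta}(\lambda)+J(\lambda).
\]
If this assumption holds for every $\alpha\in\Theta$, then
$J_\Theta(\lambda)=I_{\pi,\Theta}(\lambda)+J(\lambda)$.
\end{thm}
\begin{proof}
Suppose that the class of $X_{-\alpha}$ in
$U(\g)/\bigl(I_{\pi,\Theta}(\lambda)+J(\lambda)\bigr)$ is not zero. Since
$\ang\lambda\alpha=0$, it is killed by $X_\gamma$ for all $\gamma\in\Psi$. So it
generates a highest weight module $M\ne0$ of highest weight $\lambda-\alpha$,
and the two-sided ideal $I_{\pi,\Theta}(\lambda)$ kills $M$.

Apply Lemma~\ref{lem:product} to $M$ and $q(x)=q_{\pi,\Theta}(x;\lambda)$. By
Lemma~\ref{lem:chain}~i) we have $a_i=c_i$ for $i<K$ and $a_K=c_K-s_K=t$. Hence
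the polynomial \eqref{eq:product} equals
\[
 \frac{x-c_K}{x-t}\cdot\frac{q(x)}{x-c_1}
  \prod_{i=1}^{K-1}\frac{x-c_i+s_i}{x-c_{i+1}}
 =\frac{x-c_K}{x-t}\,R(x).
\]
Indeed, the fractions with $\gamma_i\in\Theta$ equal $1$ by \eqref{eq:step}, and
the remaining denominators $x-c_{n_\ell+1}$ $(0\le\ell\le L)$ are the factors of
$q(x)$ indexed by $\Omega^{\varpi_\alpha}$. Since $t-c_K=-s_K\ne0$, we must have
$R(t)=0$. This contradicts $r_{\alpha,\varpi_\alpha}(\lambda)\ne0$.

The last assertion follows from
$I_{\pi,\Theta}(\lambda)\subset J_\Theta(\lambda)
=J(\lambda)+\sum_{\alpha\in\Theta}U(\g)X_{-\alpha}$.
\end{proof}

We call $\mu\in\mathfrak a^*$ \emph{dominant} if
$2\ang\mu\beta/\ang\beta\beta$ is not a negative integer for any
$\beta\in\Sigma^+$. To pass to the annihilator we quote, as \cite{OO} does, two
classical results. First, $\Ann M(\lambda)=U(\g)\ker\chi_\lambda$ by Duflo
\cite{Du}. Second, if $\lambda+\rho$ is dominant, the map $I\mapsto IM(\lambda)$
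is injective on the set of two-sided ideals containing $\Ann M(\lambda)$, by
Joseph \cite{Jo} and Bernstein--Gelfand \cite{BG}.

\begin{cor}[annihilator]\label{cor:ann}
Suppose that $\lambda+\rho$ is dominant and that every $\alpha\in\Theta$ has an
extremal low weight $\varpi_\alpha$ with
$r_{\alpha,\varpi_\alpha}(\lambda)\ne0$. Then
$I_{\pi,\Theta}(\lambda)=\Ann M_\Theta(\lambda)$.
\end{cor}
\begin{proof}
We have
$\Ann M(\lambda)\subset I_{\pi,\Theta}(\lambda)\subset\Ann M_\Theta(\lambda)
\subset J_\Theta(\lambda)$. By Theorem~\ref{thm:gap} the two ideals in the middle
have the same image $J_\Theta(\lambda)/J(\lambda)$ under $I\mapsto IM(\lambda)$.
\end{proof}

\section{Examples}\label{sec:exm}

\begin{exmp}[$A_{n-1}$]
Let $\pi$ be the natural representation of $\mathfrak{gl}_n$, with weights
$\varepsilon_1,\dots,\varepsilon_n$, and take the simple roots
$\varepsilon_{i+1}-\varepsilon_i$. For $\alpha=\varepsilon_{K+1}-\varepsilon_K$ we
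have $\varpi_i=\varepsilon_i$ and $s_i=-1$. If $\mu=\sum_i\mu_i\varepsilon_i$,
then $a_i=\mu_i+i-1$ and \eqref{eq:product} is $q(x)$ times
\[
 \frac1{x-a_K}\prod_{i=1}^{K-1}\Bigl(1-\frac1{x-a_i}\Bigr).
\]
Up to conventions this is the product of Perelomov--Popov type which the
induction in \cite[\S4]{Pr} yields.
\end{exmp}

\begin{exmp}[$G_2$]
Let $\alpha_1$ be the short and $\alpha_2$ the long simple root, and let $\pi$ be
the representation of dimension $7$. Then $\bar\pi=-2\alpha_1-\alpha_2$,
$\ang{\alpha_1}{\alpha_1}=\frac13$ and $\ang{\alpha_2}{\alpha_2}=1$. Take
$\Theta=\{\alpha_2\}$ and $\lambda=-z\bar\pi$ with $z\in\mathbb C$. The chain for
$\alpha_2$ is given by $\gamma_1=\alpha_1$ and $\gamma_2=\alpha_2$, with
$s_1=-\frac16$ and $s_2=-\frac12$. The roots of $q_{\pi,\Theta}(x;\lambda)$ are
\[
 c_1=-\frac z3,\qquad c_2=\frac{1-z}6,\qquad 1,\qquad
 \frac{z+6}6,\qquad\frac{z+5}3,
\]
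and $t=\frac{4-z}6$. Hence \eqref{eq:R} gives
\begin{align*}
 R(t)&=(t-1)\Bigl(t-\frac{z+6}6\Bigr)\Bigl(t-\frac{z+5}3\Bigr)(t-c_1+s_1)\\
  &=-\frac1{216}(z+1)(z+2)^2(z+3),
\end{align*}
in agreement with \cite[\S4]{OO}.
\end{exmp}

\end{document}
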